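\documentclass{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{axiom}{Axiom}{\bfseries}{\itshape}

\title{A Short Proof of the Phantom Function Characterization of Strategy-Proofness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Jennings, Laraki, Puppe and Varloot that characterizes strategy-proof voting rules under single-peakedness by phantom functions. The outcome is the unique alternative that lies between the phantom values of the voters strictly above it and of the voters weakly above it. A one-line comparison of two such alternatives shows both that the three-case formula of the theorem is unambiguous and that it is strategy-proof. The maxmin, median, grading curve and voting by issues representations then follow in a few lines each.
\end{abstract}

\section{Introduction}

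A voting rule is strategy-proof (SP) if no voter can gain by misreporting, whatever the others do. With at least three alternatives and unrestricted preferences, the only onto rules with this property are dictatorships \cite{Gibbard,Satterthwaite}. Many more rules become available when the alternatives lie on a line and preferences are single-peaked. Moulin \cite{Moulin} described all those that depend only on the peaks: by a median with fixed `phantom' ballots in the anonymous case, and by a maxmin formula in general.

Jennings, Laraki, Puppe and Varloot \cite{JLPV} base this theory on one result, their Theorem 1. It puts SP rules in bijection with \emph{phantom functions}, the monotone functions that specify the outcome when every ballot is extreme, and it recovers the rule by an explicit formula with three cases. Their other representations are derived from it. Its proof takes an appendix of four lemmas, which treat six possible overlaps between the cases and verify monotonicity by an induction with nested subcases.\footnote{Numbering and comparisons refer to the preprint of February 2021. We have not been able to check the proofs in the later journal version.}

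\subsection*{Our Contribution}

We prove this theorem in full in about a page. Let $\alpha$ be a phantom function, viewed as a function of the set of voters who report the top alternative. Call an alternative $x$ \emph{balanced} at a profile $r$ if
\[
\alpha\{j \mid r_j>x\}\ \le\ x\ \le\ \alpha\{j \mid r_j\ge x\}.
\]

First, the three cases of the formula are three ways of being balanced, so they never have to be compared with one another.

Second, and this is the main simplification, suppose that $x$ is balanced at $r$, that $y$ is balanced at $s$, and that $x<y$. Monotonicity of $\alpha$ at once gives a voter with $r_j\le x<y\le s_j$. When $s=r$, this says that the formula is unambiguous. When $s$ and $r$ differ in one ballot, it says that the formula is SP. The two longest parts of the original proof are thus instances of the same line.

Third, the other representations can be read directly from the two inequalities.

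\subsection*{Further Related Literature}

The shortest earlier route that we know goes through the maxmin formula. One solves the case of a single voter and then inducts on the number of voters, as Moulin \cite{Moulin} does; Weymark \cite{Weymark} treats arbitrary subsets of the line. In lattice theory the counterpart is Marichal's median decomposition \cite{Marichal} together with Goodstein's normal form \cite{Goodstein}. Couceiro and Marichal \cite{CM} give further characterizations on chains, including the general median formula. Section \ref{sec:comparison} compares this route with ours.

Several of our ingredients are known. Pushing ballots to the extremes goes back at least to Border and Jordan \cite{BJ} and is the guiding idea of \cite{JLPV}. Following the outcome relative to one threshold, as we do for necessity, is the argument behind voting by issues (Barber\`a, Gul and Stacchetti \cite{BGS}; Nehring and Puppe \cite{NP}). The balance inequalities are a standard description of the value of a Sugeno integral (see Wang and Klir \cite{WK}). They also appear in \cite{JLPV} as the case in which the outcome is a ballot, where it is shown that two distinct ballots cannot both satisfy them. What we add is their comparison across two profiles, and the proof that results from it. We claim none of the representations as new.

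\bigskip

Section 2 sets out the model. Section 3 proves the theorem and derives the other representations, and Section 4 concludes. The Appendix, which the main proof does not use, covers sets of alternatives without endpoints and the inverse form of the grading curve.

\section{Voting Model and Strategy-Proofness}

Let $N=\{1,\dots,n\}$ be the set of voters, with $n\ge1$. The set of alternatives $\Lambda$ is any subset of the extended real line with a least element $\mu^-$ and a greatest element $\mu^+>\mu^-$. This is the setting of \cite[Section 3]{JLPV}; Appendix \ref{app:endpoints} removes the need for endpoints. A \emph{profile} $r\in\Lambda^N$ lists the reported peaks, or \emph{ballots}, and a \emph{voting rule} is a map $\varphi:\Lambda^N\to\Lambda$. We abbreviate
\[
\{r>x\}:=\{j\in N\mid r_j>x\},\qquad \{r\ge x\}:=\{j\in N\mid r_j\ge x\}.
\]

\subsection{The SP Axiom}

As in \cite{JLPV}, strategy-proofness is expressed in terms of peaks: the sincere outcome lies between a voter's peak and any other outcome that she could bring about.

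\begin{axiom}[Strategy-Proofness]
A voting rule $\varphi$ is SP if, whenever $r$ and $s$ differ only in the ballot of voter $i$,
\[
r_i\le\varphi(r)\le\varphi(s)\qquad\text{or}\qquad \varphi(s)\le\varphi(r)\le r_i .
\]
\end{axiom}

\subsection{A Restatement of the SP Axiom}

\begin{lemma}[Restatement]\label{lem:sp}
A voting rule $\varphi$ is SP iff, whenever $r$ and $s$ differ only in the ballot of voter $i$,
\begin{equation}\label{eq:sp}
\varphi(r)<\varphi(s)\quad\Longrightarrow\quad r_i\le\varphi(r)<\varphi(s)\le s_i .
\end{equation}
\end{lemma}

\begin{proof}
The axiom holds automatically when $\varphi(r)=\varphi(s)$. When $\varphi(r)<\varphi(s)$, it reads $r_i\le\varphi(r)$ for the pair $(r,s)$, and $\varphi(s)\le s_i$ for the pair $(s,r)$. \qed
\end{proof}

In words, the outcome can cross a threshold only if the ballot that changes crosses it in the same direction.

\section{Characterizations of SP Voting Rules}

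For $S\subseteq N$, let $e_S$ be the profile in which the members of $S$ report $\mu^+$ and all others report $\mu^-$. We index the extreme profiles by these sets, so the profile written $\theta(r,x)$ in \cite{JLPV} corresponds to the set $\{r\ge x\}$.

\subsection{Phantom Function Characterizations}

\begin{definition}[Phantom Function and Balance]
A \emph{phantom function} is a map $\alpha:2^N\to\Lambda$ such that $S\subseteq T$ implies $\alpha(S)\le\alpha(T)$. Given $\alpha$, an alternative $x\in\Lambda$ is \emph{balanced} at $r$ if
\[
\alpha\{r>x\}\le x\le\alpha\{r\ge x\}.
\]
\end{definition}

\begin{theorem}[Phantom Function Characterization]\label{thm:main}
A voting rule $\varphi$ is SP iff there is a phantom function $\alpha$ such that, at every profile $r$,
\begin{equation}\label{eq:main}
\varphi(r)=\left\{\begin{array}{l@{\quad}l@{\quad}l}
\alpha(\emptyset) & \text{if } r_j\le\alpha(\emptyset)\text{ for all } j, & \mathrm{(a)}\\[3pt]
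\alpha\{r\ge r_i\} & \text{if } r_i=\min\{r_j\mid r_j\ge\alpha\{r\ge r_i\}\}, & \mathrm{(b)}\\[3pt]
r_i & \text{if } \alpha\{r>r_i\}\le r_i\le\alpha\{r\ge r_i\}, & \mathrm{(c)}
\end{array}\right.
\end{equation}
where $i$ ranges over $N$. The phantom function is unique. Moreover, \eqref{eq:main} defines a voting rule for every phantom function.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1]{JLPV}. There the first inequality of (c) is written as $\alpha\{r\ge r_i+\epsilon\}\le r_i$ for all $\epsilon>0$. The two conditions are the same, since $\{r\ge r_i+\epsilon\}$ is contained in $\{r>r_i\}$ and equals it for small $\epsilon$. (If infinite ballots are allowed, $r_i+\epsilon$ is to be read after an increasing rescaling of $\Lambda$ into a bounded interval.)
\end{remark}

In the next two lemmas, $\alpha$ is any phantom function.

\begin{lemma}[Crossing]\label{lem:cross}
If $x$ is balanced at $r$, $y$ is balanced at $s$, and $x<y$, then some voter $j$ has $r_j\le x<y\le s_j$.
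\end{lemma}

\begin{proof}
We have $\alpha\{r>x\}\le x<y\le\alpha\{s\ge y\}$, so $\{s\ge y\}\not\subseteq\{r>x\}$. \qed
\end{proof}

Taking $s=r$, we see that at most one alternative is balanced at any profile.

\begin{lemma}[The Formula]\label{lem:formula}
At every profile some case of \eqref{eq:main} applies, and every case that applies returns a balanced alternative.
\end{lemma}

\begin{proof}
Suppose that (a) does not apply. Then the largest ballot $z$ satisfies $\alpha\{r>z\}=\alpha(\emptyset)<z$, so there is a smallest ballot $r_i$ with $\alpha\{r>r_i\}\le r_i$. If $r_i\le\alpha\{r\ge r_i\}$, then (c) applies. Otherwise (b) applies, because the next lower ballot $w$, if there is one, satisfies $w<\alpha\{r>w\}=\alpha\{r\ge r_i\}$.

Let $x$ be the value returned. In (a) we have $\{r>x\}=\emptyset$, so $x=\alpha\{r>x\}$. In (b) we have $\{r\ge x\}=\{r\ge r_i\}$, so $x=\alpha\{r\ge x\}$. As $\alpha\{r>x\}\le\alpha\{r\ge x\}$, both values are balanced. Case (c) is the definition of balance. \qed
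\end{proof}

\begin{proof}[of Theorem \ref{thm:main}]
By the two lemmas, \eqref{eq:main} is well defined and says exactly that $\varphi(r)$ is the unique balanced alternative at $r$.

$\Leftarrow$: Let $r$ and $s$ differ only in the ballot of voter $i$, with $\varphi(r)<\varphi(s)$. Lemma \ref{lem:cross} gives a voter $j$ with $r_j\le\varphi(r)<\varphi(s)\le s_j$. Her ballot has changed, so $j=i$, and this is \eqref{eq:sp}.

$\Rightarrow$: Put $\alpha(S):=\varphi(e_S)$. By \eqref{eq:sp}, raising a ballot never lowers the outcome, so $\alpha$ is a phantom function. Let $x=\varphi(r)$, and change $r$ into $e_{\{r>x\}}$ one ballot at a time. No ballot passes from ${\le x}$ to ${>x}$, so by \eqref{eq:sp} neither does the outcome. Hence $\alpha\{r>x\}\le x$. Likewise, in changing $r$ into $e_{\{r\ge x\}}$, no ballot passes from ${\ge x}$ to ${<x}$, so $x\le\alpha\{r\ge x\}$. Thus $\varphi(r)$ is balanced at $r$.

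Uniqueness: $x=\alpha(S)$ is balanced at $e_S$, since $\{e_S>x\}\subseteq S\subseteq\{e_S\ge x\}$. So \eqref{eq:main} forces $\alpha(S)=\varphi(e_S)$. \qed
\end{proof}

This completes the proof of the main theorem. We write $\varphi_\alpha(r)$ for the balanced alternative at $r$, so that the SP rules are exactly the rules $\varphi_\alpha$. Any other formula for $\varphi_\alpha$ is therefore another characterization of strategy-proofness, with the same phantom function. In the corollaries below, $\alpha$ and $r$ are arbitrary and $x=\varphi_\alpha(r)$. The first is \cite[Theorem 2]{JLPV}.

\begin{corollary}[Two-Case Form]
\[
\varphi_\alpha(r)=\left\{\begin{array}{l@{\quad}l}
\alpha(S) & \text{if } \{r>\alpha(S)\}\subseteq S\subseteq\{r\ge\alpha(S)\},\\[3pt]
r_i & \text{if } \alpha\{r>r_i\}\le r_i\le\alpha\{r\ge r_i\}.
\end{array}\right.
\]
\end{corollary}

\begin{proof}
Both cases return a balanced alternative. If $x$ is a ballot, the second case applies. If not, the first applies with $S=\{r>x\}=\{r\ge x\}$, for which balance gives $\alpha(S)=x$. \qed
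\end{proof}

\subsection{MaxMin and Median Characterizations}

The next two formulas are \cite[Theorems 4 and 6]{JLPV}. The first is Moulin's \cite{Moulin}.

\begin{corollary}[MaxMin]
$\displaystyle\varphi_\alpha(r)=\max_{S\subseteq N}\,\min\bigl(\{\alpha(S)\}\cup\{r_j\mid j\in S\}\bigr)$.
\end{corollary}

\begin{proof}
The term for $S=\{r\ge x\}$ is at least $x$. No term exceeds $x$: either some $j\in S$ has $r_j\le x$, or $S\subseteq\{r>x\}$ and $\alpha(S)\le x$. \qed
\end{proof}

\begin{corollary}[Median]\label{cor:median}
List the voters by decreasing ballot, breaking ties arbitrarily, and let $S_k$ consist of the first $k$. Then
\[
\varphi_\alpha(r)=\operatorname{med}\bigl(r_1,\dots,r_n,\alpha(S_0),\dots,\alpha(S_n)\bigr).
\]
\end{corollary}

\begin{proof}
Write $\{r\ge x\}=S_k$ and $\{r>x\}=S_l$. Then $k$ ballots and the values $\alpha(S_k),\dots,\alpha(S_n)$ are at least $x$, while $n-l$ ballots and the values $\alpha(S_0),\dots,\alpha(S_l)$ are at most $x$. Each group has $n+1$ of the $2n+1$ entries. \qed
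\end{proof}

\subsection{Curve and Voting by Issues Characterizations}

\begin{corollary}[Curve and Winning Coalitions]\label{cor:curve}
For every $y\in\Lambda$,
\[
\varphi_\alpha(r)\ge y\iff\alpha\{r\ge y\}\ge y,\qquad
\varphi_\alpha(r)\le y\iff\alpha\{r>y\}\le y .
\]
In particular, $\varphi_\alpha(r)=\max\{y\in\Lambda\mid\alpha\{r\ge y\}\ge y\}$.
\end{corollary}

\begin{proof}
If $y\le x$, then $y\le x\le\alpha\{r\ge x\}\le\alpha\{r\ge y\}$. If $y>x$, then $\alpha\{r\ge y\}\le\alpha\{r>x\}\le x<y$. The second equivalence is symmetric. \qed
\end{proof}

The last formula is the curve representation \cite[Theorem 7]{JLPV}. The equivalences are voting by issues \cite[Theorem 10]{JLPV}: a coalition $S$ wins the issue `at least $y$' iff $\alpha(S)\ge y$, and it wins `at most $y$' iff $\alpha(N\setminus S)\le y$.

\begin{remark}\label{rem:anon}
A rule is \emph{anonymous} if it is invariant under permutations of the ballots. If $\varphi_\alpha$ is anonymous, then $\alpha(S)=\varphi_\alpha(e_S)$ depends only on $\#S$. Conversely, for such an $\alpha$, balance is invariant under permutations. The anonymous SP rules are thus those with $\alpha(S)=g(\#S/n)$ for a weakly increasing $g:[0,1]\to\Lambda$. Corollary \ref{cor:median} then becomes Moulin's median formula, and Corollary \ref{cor:curve} becomes the representation by the grading curve $g$.
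\end{remark}

\subsection{Comparison of the Proofs}\label{sec:comparison}

Theorem \ref{thm:main} makes three main assertions. The table shows how each is obtained in \cite{JLPV}, by the route through the maxmin formula, and here.

\begin{center}\small
\begin{tabular}{|p{2.1cm}|p{3cm}|p{3.4cm}|p{2.6cm}|}
\hline
Assertion & Original proof & Through maxmin & This proof\\
\hline
The formula is well defined & Existence, then six overlap cases & Existence, and each case matched with the maxmin value & Lemma \ref{lem:formula}, and Lemma \ref{lem:cross} with $s=r$\\
\hline
The formula is SP & Monotonicity by induction over five cases, then five more cases & A separate check that maxmin rules are SP & Lemma \ref{lem:cross} again\\
\hline
SP implies the formula & Monotonicity, then one argument per case & One-voter solution, induction on $n$, expansion into normal form & One threshold argument and its mirror image\\
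\hline
\end{tabular}
\end{center}

The induction is itself short if one wants only the maxmin formula. To reach Theorem \ref{thm:main}, however, it must be followed by the work of Lemma \ref{lem:formula} and by an identification of the three cases with the maxmin value. Our proof has no such intermediate representation, and its sufficiency half uses only the line already needed to make \eqref{eq:main} meaningful.

\section{Conclusion}

An SP rule selects the balanced alternative of its phantom function, and this alternative can move only if some ballot moves across the whole interval that it travels. These two facts give the phantom function characterization. The proof uses only the linear order on the alternatives and the finiteness of the electorate.

\appendix

\section{Extension to Alternatives without Endpoints}\label{app:endpoints}

In \cite[Lemmas 3 and 4]{JLPV}, a continuous extension argument justifies the assumption that $\Lambda$ has endpoints. We prove this reduction too, so that nothing rests on those lemmas. Let $\Lambda\subseteq\mathbb{R}$ have at least two elements. Put $\mu^-=\inf\Lambda$, $\mu^+=\sup\Lambda$ and $\overline\Lambda=\Lambda\cup\{\mu^-,\mu^+\}$. Lemma \ref{lem:sp} does not use endpoints and remains valid.

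\begin{proposition}[Extension]
Every SP rule $\varphi$ on $\Lambda$ extends to a unique SP rule on $\overline\Lambda$, and the extension is continuous. Conversely, an SP rule on $\overline\Lambda$ restricts to one on $\Lambda$ unless it is constant with a value outside $\Lambda$.
\end{proposition}

\begin{proof}
With $\sup\emptyset=\mu^-$, define the weakly increasing function
\[
\alpha(S):=\sup\bigl\{\varphi(s)\bigm| s\in\Lambda^N,\ \{s\ge\varphi(s)\}\subseteq S\bigr\}.
\]

\emph{Each outcome $x=\varphi(r)$ is balanced.} Taking $s=r$ gives $x\le\alpha\{r\ge x\}$. If $\alpha\{r>x\}>x$, there is a profile $s$ with $y=\varphi(s)>x$ and $\{s\ge y\}\subseteq\{r>x\}$. Let $t$ agree with $s$ on $\{r>x\}$ and with $r$ elsewhere. In changing $r$ into $t$, no ballot passes from ${\le x}$ to ${>x}$, so $\varphi(t)\le x$ by \eqref{eq:sp}. In changing $s$ into $t$, no ballot passes from ${\ge y}$ to ${<y}$, so $\varphi(t)\ge y$. This contradicts $x<y$.

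\emph{The values of $\alpha$ lie in $\overline\Lambda$.} If $\mu^-<\alpha(S)<\mu^+$, choose $a<\alpha(S)<b$ with $a,b\in\Lambda$. Let $r$ equal $b$ on $S$ and $a$ elsewhere, and let $x=\varphi(r)$. If $x<\alpha(S)$, then $S\subseteq\{r>x\}$. If $x>\alpha(S)$, then $\{r\ge x\}\subseteq S$. Either inclusion contradicts balance, so $\alpha(S)=x\in\Lambda$. Hence $\varphi_\alpha$ is an SP rule on $\overline\Lambda$ that extends $\varphi$.

\emph{Continuity and uniqueness.} After applying $\arctan$, we may assume that $\Lambda$ is bounded. By Theorem \ref{thm:main} and Lemma \ref{lem:cross}, every SP rule $\psi$ on $\overline\Lambda$ satisfies $|\psi(r)-\psi(s)|\le\max_j|r_j-s_j|$. It is therefore determined by its values on the dense subset $\Lambda^N$.

\emph{Restriction.} Let $\varphi_\beta$ be an SP rule on $\overline\Lambda$. If $\varphi_\beta(r)=\mu^-\notin\Lambda$ for some $r\in\Lambda^N$, balance gives $\beta(N)\le\mu^-$. Then $\beta$, and hence $\varphi_\beta$, is constant. The case of $\mu^+$ is symmetric. \qed
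\end{proof}

\section{The Inverse Form of the Grading Curve}

In \cite[Theorem 8]{JLPV}, the grading curve is written as a map from alternatives to vote shares. That formula forces \emph{unanimity}, meaning $\varphi(c,\dots,c)=c$ for all $c$, so this hypothesis has to be added to the statement given there.

\begin{proposition}[Inverse Form]
A voting rule $\varphi$ on $[0,R]$ is SP, anonymous and unanimous iff there is a weakly increasing $h:[0,R]\to[0,1]$, positive on $(0,R]$, such that for all $r$,
\[
\varphi(r)=\sup\bigl\{y\in[0,R]\bigm|\#\{r\ge y\}/n\ge h(y)\bigr\}.
\]
\end{proposition}

\begin{proof}
By Remark \ref{rem:anon} and the definition of balance, the rules with the three properties are the $\varphi_\alpha$ with $\alpha(S)=a_{\#S}$ and $0=a_0\le\dots\le a_n=R$.

$\Rightarrow$: Put $h(y)=\min\{k/n\mid a_k\ge y\}$. Then $k/n\ge h(y)$ iff $a_k\ge y$, and Corollary \ref{cor:curve} gives the formula.

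$\Leftarrow$: Put $a_k=\sup\{y\mid h(y)\le k/n\}$, with $\sup\emptyset=0$, so that $a_0=0$ and $a_n=R$. Let $x=\varphi_\alpha(r)$ and, for a given $y$, let $k=\#\{r\ge y\}$. If $y<x$, balance gives $y<a_k$, so $h(y)\le k/n$. If $y>x$, it gives $y>a_k$, so $h(y)>k/n$. The set in the formula also contains $0$, so its supremum is $x$. \qed
\end{proof}

\end{document}
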